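\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sg}{\mathcal{S}^{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Short proofs for the evolution of random graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_g(n,m)$ be a uniformly random graph with vertex set $\{1,\ldots,n\}$, with $m$ edges, and with genus at most a fixed integer $g$. Dowden, Kang and Spr\"ussel proved four main theorems about this graph, concerning its non-planar components, planar subgraphs, maximum degree and largest face. We give short elementary proofs of all four.

The central step is a local switching. We cut the graph into pieces of bounded size and redraw a single piece, keeping the numbers of vertices and edges fixed. This covers all densities from $m=(1+\eps)n$ up to triangulations at once, and it uses neither growth constants nor asymptotic enumeration. We also show that a given non-planar component occurs with probability $O(1/n)$, uniformly in $m$.
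\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Much is known about the uniform random planar graph on $[n]:=\{1,\ldots,n\}$. McDiarmid, Steger and Welsh~\cite{msw} showed that it typically contains linearly many copies of each fixed planar graph, and Gim\'enez and Noy~\cite{gn} counted planar graphs asymptotically. Both results have been extended to other surfaces~\cite{cfgmn,mcd}. McDiarmid and Reed~\cite{mr} showed that the maximum degree and the largest face have logarithmic order.

If the number $m$ of edges is prescribed, the picture depends on the ratio $\frac mn$. The planar case was studied in~\cite{dowthesis,dow,gmsw}, among other papers. Dowden, Kang and Spr\"ussel~\cite{dks} then treated the graph $S_g(n,m)$, chosen uniformly from the graphs on $[n]$ with $m$ edges and genus at most $g$. For $g=0$, finer results on the maximum degree have since been obtained by Kang and Missethan~\cite{km}.

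All four main theorems of~\cite{dks} rest on lemmas that provide linearly many `appearances' of a fixed graph. These lemmas are proved by comparing exponential growth rates, as in~\cite{msw}. The comparison needs the existence and continuity of a growth constant at each density, which comes from the analytic work in~\cite{cfgmn,gn}. It also needs a uniform convergence result from~\cite{gmsw}, and a second argument when $\frac mn\to3$.

Our aim is to remove these ingredients. Apart from basic surface topology, we use only the additivity of genus, the separator theorem, and (for $\frac mn<\frac12$) two textbook facts about the Erd\H{o}s--R\'enyi graph $G(n,m)$.

\subsection{Main results}

The following are Theorems 1.1--1.4 of~\cite{dks}, except that the rate in the first one is not given there. In each of them $g\ge0$ is fixed and $m=m(n)\le 3n-6+6g$. We write \emph{whp} for `with probability tending to $1$ as $n\to\infty$'.

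\begin{Theorem}\label{maincpt}
For every fixed connected non-planar graph $H$, the probability that some component of $S_g(n,m)$ is isomorphic to $H$ is $O(1/n)$, uniformly in $m$. In particular, it tends to $0$.
\end{Theorem}

Planar subgraphs, on the other hand, are all present once the density exceeds $1$.

\begin{Theorem}\label{mainsub}
If $H$ is a fixed connected planar graph and $\liminf\frac mn>1$, then whp $S_g(n,m)$ has a subgraph isomorphic to $H$.
\end{Theorem}

Next comes the maximum degree $\Delta$.

\begin{Theorem}\label{maindeg}
Whp
\[
\Delta(S_g(n,m))=
\begin{cases}
\Theta\left(\frac{\ln n}{\ln\ln n}\right)&\text{if }0<\liminf\frac mn\le\limsup\frac mn<\frac12,\\[2pt]
O(\ln n)&\text{if }\frac12\le\liminf\frac mn\le\limsup\frac mn\le1,\\[2pt]
\Theta(\ln n)&\text{if }\liminf\frac mn>1.
\end{cases}
\]
\end{Theorem}

Finally, let $F(G)$ be the greatest size of a face in any embedding of $G$ of genus at most $g$.

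\begin{Theorem}\label{mainface}
Whp
\[
F(S_g(n,m))=
\begin{cases}
\Theta(n)&\text{if }0<\liminf\frac mn\le\limsup\frac mn<1,\\[2pt]
\Theta(\ln n)&\text{if }1<\liminf\frac mn\le\limsup\frac mn<3.
\end{cases}
\]
\end{Theorem}

\subsection{Techniques and outline of the paper}

As in~\cite{dks}, we alter graphs and count the alterations in both directions. There are three changes.

First, the two appearance lemmas are replaced by one local argument. A separator cuts the graph into bounded pieces. If $m\ge(1+\eps)n$, then linearly many pieces have edges to spare, and any one of them can be redrawn so as to contain a prescribed planar graph. Both $n$ and $m$ are preserved, so nothing needs to be known about the total number of graphs. Rewiring a bounded region is familiar from the pattern theorems of Kesten~\cite{kes} and Madras~\cite{mad}, where the regions are boxes in a lattice. Here the separator supplies them.

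Second, three inequalities between the numbers of graphs with neighbouring parameters allow us to add vertices and edges without paying for them elsewhere in the graph. This shortens the logarithmic upper bounds.

Third, a non-planar component can supply the edges for its own switching. Theorem~\ref{maincpt} therefore needs no information about the rest of the random graph.

Several devices are inherited. The proof of Theorem~\ref{maincpt} in~\cite{dks} also attaches the component by a bridge and uses the scarcity of non-planar subgraphs. Splitting a vertex of large degree, inserting a vertex into a large face, and relocating logarithmically many vertices of small degree are all adapted from~\cite{dks,mr}. No result of those papers is assumed.

Section~\ref{prelim} contains the definitions and key lemmas. The four theorems are proved in Sections~\ref{cptsect}--\ref{facesect}, and the two lemmas whose proofs are postponed are proved in Sections~\ref{sealsect} and~\ref{ratiosect}. Section~\ref{discussion} contains some closing remarks.

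\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

All graphs are simple. Let $\Sg(n,m)$ be the set of graphs on $[n]$ with $m$ edges and genus at most $g$, and put $s(n,m):=|\Sg(n,m)|$. Probabilities refer to the uniform distribution on this set, which is then assumed non-empty. Throughout, $\eps\in(0,1)$ is fixed. Constants may depend on $g$, $\eps$ and the fixed graph under discussion, but never on $n$ or $m$, and $n$ is large in terms of these constants.

We embed graphs in the closed orientable surface $\Sigma$ of genus $g$. A \emph{face} $\phi$ is a component of the complement of the drawing, and need not be a disc. Its \emph{size} $|\phi|$ is the number of sides of edges lying in it. It is \emph{triangular} if it is a disc bounded by a $3$-cycle. An embedding of smaller genus can be viewed as one in $\Sigma$ by adding handles to a face, which does not affect sizes.

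We use the following standard facts (see~\cite{mt}).
\begin{itemize}
\item[(G1)] A graph with $v$ vertices and genus at most $g$ has at most $3v+6g$ edges. Hence each of its subgraphs has a vertex of degree $O(1)$, and so it has $O(v)$ triangles.
\item[(G2)] The genus of a graph is the sum of the genera of its components~\cite{bhky}. Adding an edge raises the genus by at most $1$, and does not raise it if the edge joins two components.
\item[(G3)] At most $g$ faces of an embedded graph contain a handle.
\end{itemize}
For a face $\phi$ with Euler characteristic $\chi(\phi)$, let $\xi(\phi):=|\phi|-3\chi(\phi)$. For an embedded graph with $v$ vertices and $e$ edges, Euler's formula $v-e+\sum_\phi\chi(\phi)=2-2g$ and the identity $\sum_\phi|\phi|=2e$ give
\begin{equation}\label{euler}
3v-6+6g-e=\sum_\phi\xi(\phi).
\end{equation}
If the graph is connected and $v\ge3$, then $|\phi|\ge3$ and $2-2g-|\phi|\le\chi(\phi)\le1$. Thus $\xi(\phi)\ge0$, with equality for triangular faces.

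\begin{Definition}
An embedded graph is \emph{saturated} if any two vertices on the boundary of a common face are adjacent.
\end{Definition}

A saturated graph is connected. Every embedded graph can be made saturated by drawing further edges.

\begin{Definition}
For $P\subseteq V(G)$, let $N_G(P)$ be the set of vertices outside $P$ with a neighbour in $P$. We call $P$ \emph{$r$-small} if $G[P]$ is connected and $|P\cup N_G(P)|\le r$.
\end{Definition}

The vertices of an $r$-small set have degree less than $r$, and the set can be traced from any one of them by a walk with fewer than $2r$ steps. This gives:

\begin{Observation}\label{small}
Each vertex lies in at most $r^{2r}$ sets that are $r$-small.
\end{Observation}

\begin{Definition}
Let $J$ be a plane triangulation with $|J|\ge4$ vertices. A copy of $J$ in $G$ is \emph{sealed} if each of its vertices, except those of the outer triangle, has the same degree in $G$ as in $J$. The inner vertex of a sealed copy of $K_4$ is called a \emph{tip}.
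\end{Definition}

\subsection{Key lemmas}

Our main lemma is proved in Section~\ref{sealsect}.

\begin{Lemma}\label{sealed}
Fix a plane triangulation $J$ with $|J|\ge4$. There is $\alpha>0$ such that, for all large $n$ and all $m\ge(1+\eps)n$, with probability at least $1-\mathrm e^{-\alpha n}$ the graph $S_g(n,m)$ has at least $\alpha n$ vertex-disjoint sealed copies of $J$.
\end{Lemma}

In Section~\ref{ratiosect} we deduce the following comparisons.

\begin{Lemma}\label{ratio}
There is a constant $C$ such that, for all large $n$:
\begin{itemize}
\item[(a)] if $m\ge(1+\eps)n$, then $s(n,m)\le C\,s(n,m-1)$;
\item[(b)] if $m\ge(1+\eps)n$, then $s(n,m)\le Cn\,s(n-1,m-3)$;
\item[(c)] if $\eps n\le m\le\frac43n$, then $s(n,m)\le Cn\,s(n-1,m-1)$.
\end{itemize}
\end{Lemma}

The remaining four lemmas do not depend on these two. The first turns a single switching into an exponential bound.

\begin{Lemma}\label{iterate}
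Let $X\ge0$ be a random variable and let $c,L>0$. Suppose that
\[
cn\,\Prob[X\le x]\le(x+L)\,\Prob[X\le x+L]\qquad\text{whenever }0\le x\le cn.
\]
Then $\Prob[X\le cn/4]\le2^{-\lfloor cn/(4L)\rfloor}$.
\end{Lemma}
\begin{proof}
As long as $x+L\le cn/2$, we have $\Prob[X\le x]\le\frac12\Prob[X\le x+L]$. Starting from $x=cn/4$, apply this $\lfloor cn/(4L)\rfloor$ times.
\end{proof}

The second is a well-known form of the separator theorem (cf.~\cite{lt2}).

\begin{Lemma}\label{separator}
For each $\delta>0$ there is an integer $\rho$ such that every $n$-vertex graph $G$ of genus at most $g$ has a set $S$ of at most $\delta n$ vertices for which all components of $G-S$ have at most $\rho$ vertices.
\end{Lemma}
\begin{proof}
By~\cite{ght,lt}, there is a constant $c_g$ such that any graph with $t$ vertices and genus at most $g$ can be split into components of order at most $2t/3$ by deleting at most $c_g\sqrt t$ vertices. Do this repeatedly to each component of order $t>\rho$, and charge $c_g/\sqrt t$ to each of its vertices. The total charge on any vertex is at most $c_g\rho^{-1/2}\sum_{i\ge0}(2/3)^{i/2}$, which is below $\delta$ for large $\rho$.
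\end{proof}

\begin{Lemma}\label{three}
In an embedded graph with at least four vertices, every face has at least three vertices on its boundary. A face with exactly three is triangular unless it contains a handle.
\end{Lemma}
\begin{proof}
Suppose that $\phi$ has at most three boundary vertices, and let $K$ be the subgraph that they induce. Then $\phi$ is a face of $K$, and any other vertex lies in a different face of $K$. A forest does not separate $\Sigma$, so $K$ is a separating $3$-cycle and $\phi$ is one of its two sides.
\end{proof}

The last lemma provides edges that can be added. It is a weak form of results of McDiarmid and Wood~\cite{mw} and of Davies and Thomassen~\cite{dt}. We include a short proof by a standard rank argument (cf.~\cite{fk}). It is not needed for Theorems~\ref{maincpt} and~\ref{mainsub}.

\begin{Lemma}\label{addable}
A saturated graph $T$ with $v\ge4$ vertices has at least $3v-O(1)$ edges.
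\end{Lemma}
\begin{proof}
The vertices on a face form a clique, so by (G1) every face has $|\phi|=O(1)$ and hence $\xi(\phi)=O(1)$. By~\eqref{euler}, (G3) and Lemma~\ref{three}, it is enough to bound the number $t$ of faces with at least four boundary vertices.

In the $i$th such face, draw a new vertex $u_i$ joined to four boundary vertices $a_i,b_i,c_i,d_i$, named in clockwise order around $u_i$. The $3$-cycles $A_i=u_ia_ic_i$ and $B_i=u_ib_id_i$ meet only at $u_i$, where they cross. Averaging over all red--blue colourings of $V(T)$, we find one in which $a_i,c_i$ are red and $b_i,d_i$ are blue for at least $t/16$ indices $i$. Among these indices, $A_i$ and $B_j$ are disjoint whenever $i\ne j$. Their matrix of intersection numbers modulo $2$ is therefore the identity, and so these $A_i$ are linearly independent in $H_1(\Sigma;\mathbb Z/2)$. This space has dimension $2g$, and thus $t\le32g$.
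\end{proof}

\section{Components: proof of Theorem~\ref{maincpt}}\label{cptsect}

Put $h=|V(H)|$ and $r=h+1$. As $H$ is non-planar, we can fix two edges $e_1,e_2$ outside a spanning tree of $H$. Let $\mathcal A$ be the set of graphs in $\Sg(n,m)$ with a component isomorphic to $H$. In each $G\in\mathcal A$, fix one such component, identify it with $H$, and let $P$ be its vertex set.

\smallskip
(i) \emph{Case when $H-e_1$ is non-planar.}
Delete $e_1$ and add an edge from $P$ to the rest of the graph. There are at least $n-h$ ways to do so. By (G2), each gives a graph $G'\in\Sg(n,m)$ in which $P$ is $r$-small and induces a non-planar graph.

Any $G'\in\Sg(n,m)$ has only $O(1)$ such sets. Indeed, a maximal disjoint family of them has at most $g$ members by (G2), every such set meets the union of this family, and Observation~\ref{small} applies. Given $G'$ and $P$, there are $O(1)$ possibilities for $G[P]$, and this determines $G$. Hence $(n-h)|\mathcal A|=O(s(n,m))$.

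\smallskip
(ii) \emph{Case when $H-e_1$ is planar.}
Delete $e_1$ and $e_2$, add an edge from $P$ to the rest of the graph, and add an arbitrary new edge to $G-P$. There are at least $(n-h)\bigl(\binom{n-h}2-m\bigr)=\Omega(n^3)$ ways to do so. By (G2), $G-P$ has genus at most $g-1$, so it has genus at most $g$ after the new edge is added. The graph on $P$ is now planar and is attached by a bridge. Thus the result $G'$ lies in $\Sg(n,m)$.

Again $P$ is $r$-small in $G'$. Given $G'$, there are $O(n)$ possibilities for $P$, then $O(n)$ for the edge added to $G-P$, and $O(1)$ for $G[P]$. Hence $n^3|\mathcal A|=O(n^2s(n,m))$.

\smallskip
In both cases $|\mathcal A|/s(n,m)=O(1/n)$. \qed

\section{Subgraphs: proof of Theorem~\ref{mainsub}}\label{subsect}

Choose a plane triangulation $J$ with $|J|\ge4$ that contains $H$, and choose $\eps$ with $m\ge(1+\eps)n$ for all large $n$. By Lemma~\ref{sealed}, whp $S_g(n,m)$ contains linearly many vertex-disjoint copies of $J$, and hence of $H$. \qed

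\smallskip
The case $J=K_4$ will be used for both logarithmic lower bounds. Let $m\ge(1+\eps)n$, let $\alpha$ be the constant for $K_4$ in Lemma~\ref{sealed}, and call a graph in $\Sg(n,m)$ \emph{rich} if it has at least $\alpha n$ vertex-disjoint sealed copies of $K_4$. Then $S_g(n,m)$ is rich whp.

\begin{Observation}\label{tips}
Let $k=O(\ln n)$. In a rich graph $G$, there are at least $(\alpha n/2)^k$ sequences $u_1,\ldots,u_k$ of tips of vertex-disjoint sealed copies of $K_4$. Deleting such a sequence leaves a graph $G_0$ with $m-3k\ge n$ edges. Given $G_0$ and the sequence, there are at most $(C_0n)^k$ possibilities for $G$, where $C_0$ is a constant.
\end{Observation}

The last assertion holds by (G1), because the neighbours of each $u_i$ form a triangle of $G_0$.

\section{Maximum degree: proof of Theorem~\ref{maindeg}}\label{degsect}

Suppose first that $0<\liminf\frac mn\le\limsup\frac mn<\frac12$. Then whp each component of $G(n,m)$ has at most one cycle~\cite[Chapter 5]{jlr}, and whp $\Delta(G(n,m))=\Theta(\ln n/\ln\ln n)$~\cite[Chapter 3]{bol}. So $S_g(n,m)$ is $G(n,m)$ conditioned on an event of probability $1-o(1)$, and the first case follows. The other two cases follow from the next two theorems.

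\begin{Theorem}
If $m\ge\eps n$, then $\Delta(S_g(n,m))=O(\ln n)$ whp.
\end{Theorem}
\begin{proof}
Let $k=\lceil2\ln n\rceil$. Put $a=1$ if $m\le\frac43n$, and $a=3$ otherwise. The ratios $(m+ai)/(n+i)$ for $i\ge0$ all lie in $[\eps,\frac43]$ when $a=1$, and all exceed $\frac43$ when $a=3$. So $k$ applications of Lemma~\ref{ratio}(c) or~(b) give
\[
s(n+k,m+ak)\le(C_1n)^ks(n,m)
\]
for a constant $C_1\ge1$. Let $d=\lceil\mathrm eC_1k\rceil$, and let $\mathcal A$ be the set of graphs in $\Sg(n,m)$ with $\Delta\ge d$. For each $G\in\mathcal A$, fix an embedding and a vertex $v$ of degree at least $d$.

Choose $k$ neighbours $w_1,\ldots,w_k$ of $v$, listed clockwise, with indices taken modulo $k$. They cut the cyclic order of the neighbours of $v$ into intervals $I_1,\ldots,I_k$, where $I_i$ begins with $w_i$. For each $i$, place a new vertex $u_i$ close to $v$, let it take over the edges from $v$ to $I_i$, and join it to $v$. If $a=3$, also draw $u_iu_{i+1}$ alongside the path $u_ivu_{i+1}$, and then $u_iw_{i+1}$ alongside $u_iu_{i+1}w_{i+1}$. Finally, give the $u_i$ arbitrary distinct labels from $[n+k]$, and give the old vertices the remaining labels in their original order. This produces a graph $G'\in\Sg(n+k,m+ak)$, and we had at least $\binom dkn^k\ge(\mathrm eC_1n)^k$ choices.

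The graph $G'$ and the new label of $v$ determine $G$ and all the choices. Indeed, the $u_i$ are the neighbours of $v$, and contracting them into $v$ recovers $G$, and with it the fixed embedding. The old neighbours of $u_i$ other than $v$ then form a proper interval of the cyclic order, whose first element is $w_i$. Therefore
\[
|\mathcal A|(\mathrm eC_1n)^k\le(n+k)(C_1n)^ks(n,m),
\]
and $|\mathcal A|/s(n,m)\le(n+k)\mathrm e^{-k}\to0$.
\end{proof}

\begin{Theorem}
If $m\ge(1+\eps)n$, then $\Delta(S_g(n,m))=\Omega(\ln n)$ whp.
\end{Theorem}
\begin{proof}
Let $k=\lfloor c\ln n\rfloor$ for a small constant $c>0$, and let $\mathcal A$ be the set of rich graphs with $\Delta<k$. Given $G\in\mathcal A$, choose $u_1,\ldots,u_k$ and form $G_0$ as in Observation~\ref{tips}. Choose also an edge $xy$ of $G_0$, in at least $n$ ways.

Embed $G_0$. By Lemma~\ref{three}, a face incident with $xy$ has a third boundary vertex $z$. Draw $u_1$ in this face and join it to $x,y,z$, so that $u_1xy$ bounds a triangular face. For $i=2,\ldots,k$, draw $u_i$ in the face $u_{i-1}xy$ and join it to the three corners. The result is a graph $G'\in\Sg(n,m)$.

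In $G'$, the only vertices of degree greater than $k$ are $x$ and $y$, and both have degree less than $2k$. The vertices $u_1,\ldots,u_k$ are adjacent to both and induce a path. So $G'$ determines $xy$ and leaves at most $2\cdot4^k$ possibilities for the sequence, which in turn determines $G_0$. Thus
\[
|\mathcal A|(\alpha n/2)^k\,n\le2\cdot4^k(C_0n)^ks(n,m).
\]
This gives $|\mathcal A|/s(n,m)\le2(8C_0/\alpha)^k/n$, which tends to $0$ if $c$ is small enough.
\end{proof}

\section{Largest face size: proof of Theorem~\ref{mainface}}\label{facesect}

We treat the sparse range first, and then the two bounds in the dense range.

\begin{Theorem}
If $\eps n\le m\le(1-\eps)n$, then $F(S_g(n,m))=\Theta(n)$ whp.
\end{Theorem}
\begin{proof}
Let $X$ count the components that are trees with at least one edge. These can all be drawn in one face of the rest of the graph, so $2X\le F\le2m$.

Every $G\in\Sg(n,m)$ has at least $n-m\ge\eps n$ tree components. If $X(G)\le x\le\eps n/2$, then $G$ therefore has at least $\eps n/2$ isolated vertices. Join two of them and delete one of the original edges. This can be done in at least $\eps^3n^3/10$ ways, and gives $G'\in\Sg(n,m)$ with $X(G')\le x+2$. Given $G'$, there are at most $x+2$ possibilities for the new edge, since it is a component, and at most $n^2$ for the deleted edge. Lemma~\ref{iterate} now applies with $c=\eps^3/10$ and $L=2$, and shows that $X=\Omega(n)$ whp.
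\end{proof}

\begin{Theorem}
If $(1+\eps)n\le m\le(3-\eps)n$, then $F(S_g(n,m))=\Omega(\ln n)$ whp.
\end{Theorem}
\begin{proof}
Let $k=\lfloor c\ln n\rfloor$ for a small constant $c>0$. A \emph{thread} is a sequence of $k$ distinct vertices of degree $2$ in which consecutive vertices are adjacent. In any embedding, a single face runs along one side of a thread, and so has size at least $k-1$. It is thus enough to show that the set $\mathcal A$ of rich graphs with no thread has $o(s(n,m))$ members.

Given $G\in\mathcal A$, choose $u_1,\ldots,u_k$ and form $G_0$ as in Observation~\ref{tips}. Embed $G_0$ and saturate it. By Lemma~\ref{addable}, this adds at least $3n-m-O(1)$ edges. Choose a sequence of $2k$ distinct added edges, in at least $(\eps n/2)^{2k}$ ways, and discard the other added edges. Then choose an edge $xy$ of $G_0$ with $x<y$, in at least $n$ ways, and replace it by the path $xu_1\cdots u_ky$. We obtain a graph $G'\in\Sg(n,m)$ in which $u_1,\ldots,u_k$ is a thread.

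At most $8k+2\le10k$ vertices have different neighbourhoods in $G$ and $G'$, and every thread of $G'$ contains one of them. A vertex lies in at most $2k$ threads, so $G'$ has at most $20k^2$ threads. Once $u_1,\ldots,u_k$ is known, so is $xy$, and there are at most $(3n)^{2k}$ possibilities for the sequence of added edges. These data determine $G_0$. Hence
\[
|\mathcal A|(\alpha n/2)^k(\eps n/2)^{2k}\,n\le20k^2(3n)^{2k}(C_0n)^ks(n,m).
\]
So $|\mathcal A|/s(n,m)\le20k^2\bigl(72C_0/(\alpha\eps^2)\bigr)^k/n$, which tends to $0$ if $c$ is small enough.
\end{proof}

\begin{Theorem}
If $m\ge(1+\eps)n$, then $F(S_g(n,m))=O(\ln n)$ whp.
\end{Theorem}
\begin{proof}
Let $k=\lceil2\ln n\rceil$ and $d=\lceil\mathrm eCk\rceil$, with $C\ge1$ as in Lemma~\ref{ratio}. Let $\mathcal A$ be the set of graphs in $\Sg(n,m)$ that have an embedding in which some face has at least $d$ boundary vertices. We may draw a new vertex $n+1$ in that face and join it to any $k$ of these vertices. All the graphs obtained in this way are distinct. By Lemma~\ref{ratio}(a) and~(b),
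\[
|\mathcal A|\binom dk\le s(n+1,m+k)\le C^{k-3}s(n+1,m+3)\le C^k(n+1)s(n,m).
\]
Since $\binom dk\ge(\mathrm eC)^k$, we get $|\mathcal A|/s(n,m)\le(n+1)\mathrm e^{-k}\to0$. By (G1), a face with fewer than $d$ boundary vertices has size at most $2(3d+6g)$.
\end{proof}

\section{Sealed copies: proof of Lemma~\ref{sealed}}\label{sealsect}

\begin{proof}[Sketch of proof]
We saturate the graph and remove a small separator. Each remaining piece then occupies a face of its own, and the boundaries of these faces have few vertices in total. We erase a piece with many edges and triangulate its face again. The number of vertices needed for this is linear in the boundary, so enough are left over to build $J$. By Euler's formula no edges are lost. We discard the surplus edges, but keep the piece connected and attached to its whole boundary, so that the change is easy to undo.
\end{proof}

\begin{proof}[Full proof]
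Put $K=3|J|+18g+15$ and $\delta=\eps/(20K)$. Take $\rho$ from Lemma~\ref{separator}, and let $r=2\rho$. Fix $G\in\Sg(n,m)$.

\smallskip
\emph{Step 1: finding the pieces.}
Embed $G$ and extend it to a saturated graph $T$ on $[n]$. Apply Lemma~\ref{separator} to $T$ to obtain $S$, and call the vertex sets of the components of $T-S$ \emph{pieces}. For a piece $P$, let $B_P=N_T(P)\subseteq S$, and let $e_P$ be the number of edges of $G$ that meet $P$. As $T$ is connected and $n>\rho$, the set $B_P$ is non-empty.

Let $f_P\subseteq\Sigma$ be the union of $P$ and all the (open) edges and faces of $T$ incident with $P$. This set is open and connected. Since $T$ is saturated, its boundary lies in $T[B_P]$, and the vertices on that boundary are exactly those of $B_P$. So $f_P$ is a face both of $T-P$ and of $T[S]$, and different pieces give different faces. A vertex of degree $d$ in $T[S]$ lies on at most $d+1$ faces of $T[S]$. By (G1), we therefore have
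\[
\sum_P|B_P|\le7|S|+12g\qquad\text{and}\qquad\sum_Pe_P\ge m-3|S|-6g.
\]
As $m\ge(1+\eps)n$ and $|S|\le\delta n$, it follows that
\begin{equation}\label{sum}
\sum_P\bigl(e_P-|P|-K|B_P|\bigr)\ge\eps n-(7K+3)\delta n-O(1)\ge\eps n/2.
\end{equation}
Also by (G1), $e_P\le3(|P|+|B_P|)+6g$. Hence
\begin{equation}\label{term}
e_P-|P|-K|B_P|\le2|P|-(K-3)|B_P|+6g\le2\rho.
\end{equation}
So at least $\eps n/(4\rho)$ terms of~\eqref{sum} are positive. Call $P$ \emph{good} if its term is positive and $f_P$ contains no handle. By (G3), there are at least $\eps n/(5\rho)$ good pieces. For a good piece, the choice of $K$, the first inequality in~\eqref{term} and the bound $|B_P|\ge1$ give
\begin{equation}\label{good}
e_P\ge|P|+|B_P|+3|J|\qquad\text{and}\qquad|P|\ge2|B_P|+6g+4+|J|.
\end{equation}

\smallskip
\emph{Step 2: redrawing a good piece.}
Let $P$ be good, and write $B=B_P$ and $f=f_P$. Delete $P$ from $T$, draw a new vertex in $f$, and join it to every vertex of $B$. From now on, each face inside $f$ has a new vertex on its boundary, since otherwise it would be a face of $T-P$.

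While some face inside $f$ has at least four boundary vertices, draw a new vertex in it and join this to four of them, at least one of which is new. After $t$ such steps, we have drawn $|B|+4t$ edges on a set of $|B|+t+1$ vertices. By (G1), $t\le2|B|+6g+3$. The process therefore stops with at most $2|B|+6g+4$ new vertices. At that point all faces inside $f$ are triangular, by Lemma~\ref{three}.

Draw $J$ on further new vertices in one of these faces, and triangulate the ring between that face's boundary and the outer triangle of $J$ with six edges. By~\eqref{good}, we have used at most $|P|$ new vertices. Until there are exactly $|P|$, keep adding a vertex to a face inside $f$ but outside $J$, and joining it to the three corners. Label the new vertices with the elements of $P$, and call the resulting graph $T'$.

By construction, $T'[P]$ is connected, $N_{T'}(P)=B$, and the copy of $J$ is sealed. The graphs $T$ and $T'$ agree outside $f$. Inside $f$, every face of $T$ has $\xi\ge0$ and every face of $T'$ has $\xi=0$. By~\eqref{euler}, $T'$ has at least as many edges as $T$. In particular, at least $e_P$ edges of $T'$ meet $P$.

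Select the edges of the copy of $J$, a spanning tree of $T'[P]$, and one edge from $P$ to each vertex of $B$. By~\eqref{good}, these are at most $e_P$ edges. Extend them to a set of exactly $e_P$ edges of $T'$ meeting $P$, and use this set in place of the edges of $G$ meeting $P$. The resulting graph $G'$ is a subgraph of $T'$, so $G'\in\Sg(n,m)$.

\smallskip
\emph{Step 3: counting.}
Define a \emph{patch} of a graph to be an $r$-small set containing a sealed copy of $J$, and let $X$ be the number of patches. Whether a set is a patch depends only on the edges that meet it.

In Step 2 we have $N_{G'}(P)=B$ and $|B|\le|P|\le\rho$, so $P$ is a patch of $G'$. Moreover, $G$ and $G'$ differ only within the set $P\cup N_{G'}(P)$, which has at most $r$ vertices. This has two consequences. First, a pair $(G',P)$ arises from at most $2^{r^2}$ graphs $G$. Second, every patch of $G'$ that misses this set is a patch of $G$, so Observation~\ref{small} gives $X(G')\le X(G)+L$, where $L=r^{2r+1}$.

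Counting the pairs $(G,P)$ with $X(G)\le x$ and $P$ good, we obtain
\[
\frac{\eps n}{5\rho}\,\Prob[X\le x]\le2^{r^2}(x+L)\,\Prob[X\le x+L]\qquad\text{for all }x\ge0.
\]
Let $c=\eps2^{-r^2}/(5\rho)$. By Lemma~\ref{iterate}, $X>cn/4$ with probability at least $1-2^{-\lfloor cn/(4L)\rfloor}$. Each patch meets at most $L$ patches, so in this event there are at least $cn/(4L)$ disjoint ones. The lemma follows with $\alpha=c/(8L)$.
\end{proof}

\section{Ratios: proof of Lemma~\ref{ratio}}\label{ratiosect}

We may assume that $s(n,m)>0$. In each part we count pairs $(G,u)$, where $G\in\Sg(n,m)$ and $u$ is a vertex of a suitable kind.

\smallskip
(a) and (b). By Lemma~\ref{sealed}, there are at least $\frac{\alpha n}2s(n,m)$ pairs in which $u$ is a tip. If we delete an edge between two neighbours of $u$, then the new graph and $u$ determine $G$. So there are at most $n\,s(n,m-1)$ pairs, which proves~(a). If instead we delete $u$, then $G$ is determined by $u$, the graph $G-u$, and one of its $O(n)$ triangles. So there are $O(n^2)\,s(n-1,m-3)$ pairs, which proves~(b).

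\smallskip
(c). Since $m\le\frac43n$, every $G$ has at least $n/9$ vertices $u$ of degree at most $2$. If $u$ has two non-adjacent neighbours, delete $u$ and join them, which does not change the genus. Otherwise, just delete $u$. We distinguish degree $0$, degree $1$, degree $2$ with non-adjacent neighbours, and degree $2$ with adjacent neighbours. Writing $s_i=s(n-1,m-i)$, we get
\[
\frac n9\,s(n,m)\le n\,(s_0+ns_1+ms_1+ms_2).
\]
Deleting an arbitrary edge shows that $ms_0\le n^2s_1$, so $s_0\le ns_1/\eps$. By Lemma~\ref{addable}, each graph in $\Sg(n-1,m-2)$ has at least $3n-m-O(1)\ge n$ non-edges whose addition keeps the genus at most $g$. Thus $ns_2\le ms_1$. Altogether $s(n,m)=O(n)\,s_1$. \qed

\section{Discussion}\label{discussion}

We have reproved the four main theorems of~\cite{dks}. That paper contains further results, for instance on connectivity and on the window $m=n+o(n)$, which we have not considered.

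The constant $\alpha$ in Lemma~\ref{sealed} is effective but very small, mainly because we allow for every possible graph on a piece when undoing a switching. The method identifies orders of magnitude and says nothing about the true constants.

A question left open in~\cite{dks} is whether a fixed non-planar \emph{subgraph} is absent whp when $\liminf\frac mn\ge1$. The argument of Section~\ref{cptsect} does not settle it. That argument relies on the fact that deleting a non-planar component lowers the genus, and this can fail for a subgraph that is firmly attached to the rest of the graph.

\begin{thebibliography}{99}

\bibitem{bhky} J.~Battle, F.~Harary, Y.~Kodama and J.~W.~T.~Youngs, Additivity of the genus of a graph, \emph{Bull. Amer. Math. Soc.} 68 (1962), 565--568.

\bibitem{bol} B.~Bollob\'as, \emph{Random Graphs}, 2nd edition, Cambridge University Press, 2001.

\bibitem{cfgmn} G.~Chapuy, \'E.~Fusy, O.~Gim\'enez, B.~Mohar and M.~Noy, Asymptotic enumeration and limit laws for graphs of fixed genus, \emph{J. Combin. Theory Ser. A} 118 (2011), 748--777.

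\bibitem{dt} J.~Davies and C.~Thomassen, Locally Hamiltonian graphs and minimal size of maximal graphs on a surface, arXiv:2001.04836 (2020).

\bibitem{dowthesis} C.~Dowden, \emph{Uniform Random Planar Graphs with Degree Constraints}, D.Phil. thesis, University of Oxford, 2008; arXiv:1307.5727.

\bibitem{dow} C.~Dowden, The evolution of uniform random planar graphs, \emph{Electron. J. Combin.} 17 (2010), R7.

\bibitem{dks} C.~Dowden, M.~Kang and P.~Spr\"ussel, The evolution of random graphs on surfaces, \emph{SIAM J. Discrete Math.} 32 (2018), 695--727; arXiv:1709.00864.

\bibitem{fk} R.~Fulek and J.~Kyn\v{c}l, The $\mathbb Z_2$-genus of Kuratowski minors, \emph{Discrete Comput. Geom.} 68 (2022), 425--447.

\bibitem{gmsw} S.~Gerke, C.~McDiarmid, A.~Steger and A.~Wei{\ss}l, Random planar graphs with $n$ nodes and a fixed number of edges, \emph{Proc. 16th ACM--SIAM Symposium on Discrete Algorithms} (2005), 999--1007.

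\bibitem{ght} J.~R.~Gilbert, J.~P.~Hutchinson and R.~E.~Tarjan, A separator theorem for graphs of bounded genus, \emph{J. Algorithms} 5 (1984), 391--407.

\bibitem{gn} O.~Gim\'enez and M.~Noy, Asymptotic enumeration and limit laws of planar graphs, \emph{J. Amer. Math. Soc.} 22 (2009), 309--329.

\bibitem{jlr} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{km} M.~Kang and M.~Missethan, Concentration of maximum degree in random planar graphs, \emph{J. Combin. Theory Ser. B} 156 (2022), 310--342.

\bibitem{kes} H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.

\bibitem{lt} R.~J.~Lipton and R.~E.~Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} 36 (1979), 177--189.

\bibitem{lt2} R.~J.~Lipton and R.~E.~Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} 9 (1980), 615--627.

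\bibitem{mad} N.~Madras, A pattern theorem for lattice clusters, \emph{Ann. Comb.} 3 (1999), 357--384.

\bibitem{mcd} C.~McDiarmid, Random graphs on surfaces, \emph{J. Combin. Theory Ser. B} 98 (2008), 778--797.

\bibitem{mr} C.~McDiarmid and B.~Reed, On the maximum degree of a random planar graph, \emph{Combin. Probab. Comput.} 17 (2008), 591--601.

\bibitem{msw} C.~McDiarmid, A.~Steger and D.~J.~A.~Welsh, Random planar graphs, \emph{J. Combin. Theory Ser. B} 93 (2005), 187--205.

\bibitem{mw} C.~McDiarmid and D.~R.~Wood, Edge-maximal graphs on surfaces, \emph{Canad. J. Math.} 70 (2018), 925--942.

\bibitem{mt} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\end{thebibliography}

\end{document}
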